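# A second-moment proof of the central limit theorem for partial traces of symmetric group representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Stavola proved a central limit theorem for the main term of the partial trace of a Plancherel-random representation of $S_n$. We prove it by two short second-moment computations that use only the branching rule and character orthogonality. We also include a proof of the Kerov–Hora theorem, so no asymptotic result about Young diagrams is assumed. The same two computations prove De Stavola's conjectures on the remainder and on ratios of dimensions. An independent final section gives a short proof of his limit shape theorem for set partitions.

## 1. Introduction

### The theorem

For $\lambda\vdash n$, let $\pi^\lambda$ be the irreducible representation of $S_n$ in Young's orthogonal form, with the basis in last-letter order. Let $d_\lambda$ be its dimension, $\chi^\lambda$ its character, and $\hat\chi^\lambda=\chi^\lambda/d_\lambda$. Throughout, $\lambda$ has the Plancherel distribution $\mathbb P(\lambda)=d_\lambda^2/n!$.

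Fix $\sigma\in S_r$ and regard it as an element of $S_n$ for $n>r$. Let $w=w(\sigma)$ be the number of points it moves, and $m_k=m_k(\sigma)$ its number of $k$-cycles. For $u\in[0,1]$, the *partial trace* is
$$PT_u^\lambda(\sigma)=\frac1{d_\lambda}\sum_{i\le ud_\lambda}\pi^\lambda(\sigma)_{ii}.$$

Write $\mu\nearrow\lambda$ if $\mu$ is obtained from $\lambda$ by removing one box. List these partitions as $\mu_1,\mu_2,\dots$, starting with the lowest removable box. The matrix $\pi^\lambda(\sigma)$ is block diagonal with blocks $\pi^{\mu_1}(\sigma),\pi^{\mu_2}(\sigma),\dots$. Put $p_j=d_{\mu_j}/d_\lambda$, and let $J=J(u)\ge0$ be the largest index with $p_1+\dots+p_J\le u$. The *main term* is the contribution of the complete blocks:
$$MT_u^\lambda(\sigma)=\sum_{j\le J}p_j\,\hat\chi^{\mu_j}(\sigma).$$
The *remainder* is $RT_u^\lambda=PT_u^\lambda-MT_u^\lambda$.

Let $\xi_2,\xi_3,\dots$ be independent standard Gaussians. Define the Hermite polynomials by $\sum_m H_m(x)t^m/m!=e^{tx-t^2/2}$, and set
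$$Y_\sigma=\prod_{k\ge2}k^{m_k/2}H_{m_k}(\xi_k).$$
The symbol $\Rightarrow$ denotes convergence in distribution as $n\to\infty$.

The following is the theorem stated in the introduction of De Stavola's thesis [1], in the multivariate form proved there and in [2].

**Theorem 1 (De Stavola).** *For any fixed permutations $\sigma_i$ and numbers $u_i\in[0,1]$, jointly in $i$,*
$$n^{w(\sigma_i)/2}\,MT^\lambda_{u_i}(\sigma_i)\ \Rightarrow\ u_i\,Y_{\sigma_i}.$$

### Previous results

The case $u_i=1$ is the theorem of Kerov [8] and Hora [5]; see also Ivanov and Olshanski [6].

To my knowledge, the only previous proof of Theorem 1 is that of [1, 2]. It assumes the Kerov–Hora theorem and estimates $\hat\chi^\lambda-\hat\chi^\mu$ uniformly over $\mu\nearrow\lambda$. That estimate uses partial permutations, filtrations of the algebra of shifted symmetric functions, expansions of modified power sums in Jucys–Murphy elements, and a bound on the longest row of $\lambda$. The proof also uses Kerov's semicircle law for transition measures to show that $\max_j p_j\to0$.

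Two conjectures are left open in [1, 2]. The first says that $n^{w/2}RT_u^\lambda(\sigma)\to0$ in probability. The second concerns
$$\delta_s=\max\{d_\nu/d_\lambda:\ \nu\subseteq\lambda,\ |\nu|=n-s\}.$$
It says that there is an $\alpha>0$ such that $\mathbb P(\delta_s>n^{-\alpha s})\to0$ for every fixed $s$.

### What is new

The main term is an average over $\mu$, so a mean-square estimate of $\hat\chi^\lambda-\hat\chi^\mu$ suffices, and this mean square can be computed exactly. Counting corners then replaces the semicircle law. These two steps, in Section 2, replace everything that [1, 2] add to the Kerov–Hora theorem in proving Theorem 1. They also give a rate, uniform in $u$.

Removing several boxes instead of one proves both conjectures. Write $(n)_s=n(n-1)\cdots(n-s+1)$.

**Theorem 2.**

*(a) For $1\le s<n$ we have $\mathbb E\,\delta_s^2\le\sqrt{3^s/(n)_s}$. Hence $\mathbb P(\delta_s>n^{-\alpha s})\to0$ for every fixed $s\geq 1$ and every $\alpha<1/4$.*

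*(b) For fixed $\sigma$,*
$$\mathbb E\sup_{0\le u\le1}\big|PT^\lambda_u(\sigma)-u\,\hat\chi^\lambda(\sigma)\big|^2=O(n^{-w-1}).$$
*Hence Theorem 1 holds with $PT$ in place of $MT$, and $n^{w/2}\sup_u|RT_u^\lambda(\sigma)|\to0$ in probability.*

Two ingredients are due to others. The conditional expectation and second-moment calculation behind (3) below appear, in a different normalization, in Fulman's work on character ratios [4, §2]. Section 3 follows Hora's strategy of counting factorizations of the identity [5], and is included to make the proof self-contained.

### Standard facts

We use the following textbook facts; see [7]. Characters of $S_n$ are real. The branching rule, for restriction and for induction, gives
$$\chi^\lambda|_{S_{n-1}}=\sum_{\mu:\,\mu\nearrow\lambda}\chi^\mu,\qquad \sum_{\lambda:\,\mu\nearrow\lambda}d_\lambda=n\,d_\mu. \tag{1}$$
The conjugacy class of $\sigma$ in $S_n$ has $(n)_w/z$ elements, where $z=\prod_{k\ge2}k^{m_k}m_k!$. Column orthogonality of the character table therefore gives
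$$\mathbb E\,\hat\chi^\lambda(g)=\mathbf 1_{g=e},\qquad \mathbb E\big[\hat\chi^\lambda(\sigma)^2\big]=\frac{z}{(n)_w}. \tag{2}$$
Implied constants may depend on the fixed permutations.

## 2. The main term is close to $u$ times the trace

In this section all characters are evaluated at $\sigma$.

**Step 1: removing a box barely changes the character.** Given $\lambda$, choose $\mu=\mu_j$ with probability $p_j$. The pair $(\mu,\lambda)$ has probability $d_\mu d_\lambda/n!$. By (1), $\mu$ is Plancherel distributed on partitions of $n-1$, and $\mathbb E[\hat\chi^\mu\mid\lambda]=\hat\chi^\lambda$. So (2) gives
$$\mathbb E(\hat\chi^\mu-\hat\chi^\lambda)^2=\mathbb E(\hat\chi^\mu)^2-\mathbb E(\hat\chi^\lambda)^2=\frac z{(n-1)_w}-\frac z{(n)_w}=O(n^{-w-1}). \tag{3}$$

**Step 2: every block is small.** Let $a=a(\mu)$ be the number of boxes that can be added to $\mu\vdash n-1$. Then $\mu$ has $a-1$ distinct part sizes, so $a\le n$ and $\binom a2\le n-1$. Hence $a^2=2\binom a2+a\le3n$. Since $\delta_1=\max_jp_j$,
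$$\mathbb E\,\delta_1^2\le\sum_{\lambda\vdash n}\frac{d_\lambda^2}{n!}\sum_{\mu\nearrow\lambda}\frac{d_\mu^2}{d_\lambda^2}=\frac1{n!}\sum_{\mu\vdash n-1}a(\mu)\,d_\mu^2\le\sqrt{\frac3n}. \tag{4}$$

**Step 3: conclusion.** We have
$$MT_u^\lambda-u\hat\chi^\lambda=\sum_{j\le J}p_j(\hat\chi^{\mu_j}-\hat\chi^\lambda)+\Big(\sum_{j\le J}p_j-u\Big)\hat\chi^\lambda .$$
For every $u$, the first term has absolute value at most $\mathbb E\big[|\hat\chi^\mu-\hat\chi^\lambda|\,\big|\,\lambda\big]$, and the second at most $\delta_1|\hat\chi^\lambda|$. By Cauchy–Schwarz and (2)–(4),
$$n^{w/2}\,\mathbb E\sup_u\big|MT_u^\lambda-u\hat\chi^\lambda\big|=O(n^{-1/2})+O(n^{-1/4}). \tag{5}$$

Thus Theorem 1 follows from its case $u_i=1$, which we prove next.

In places, [1] includes the block $J+1$ in the main term. The proof covers that convention too, since it uses only $|\sum_{j\le J}p_j-u|\le\delta_1$.

## 3. The total trace

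**Proposition 3 (Kerov, Hora).** *Jointly over fixed permutations $\sigma$, we have $n^{w(\sigma)/2}\hat\chi^\lambda(\sigma)\Rightarrow Y_\sigma$.*

*Proof.* Both sides equal $1$ for $\sigma=e$, so consider only $\sigma\ne e$. Since $(n)_w\sim n^w$, we may work with $X_\sigma=n^{-w/2}(n)_w\,\hat\chi^\lambda(\sigma)$.

**Moments count factorizations.** A *labelling* of $\sigma$ is an injection of its support into $[n]=\{1,\dots,n\}$. Relabelling the cycles of $\sigma$ in this way produces a permutation $g\in S_n$. The sum of these permutations over all $(n)_w$ labellings is central in the group algebra. By Schur's lemma it acts in $\pi^\lambda$ as the scalar $(n)_w\hat\chi^\lambda(\sigma)$.

Take $\sigma_1,\dots,\sigma_\ell$, with repetitions allowed, and put $W=\sum_iw(\sigma_i)$. Multiplying the corresponding central elements and applying the first identity in (2) gives
$$\mathbb E\prod_iX_{\sigma_i}=n^{-W/2}\,\#\{\text{labellings of }\sigma_1,\dots,\sigma_\ell\text{ with }g_\ell\cdots g_1=e\}.$$

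**The leading term.** Consider such a tuple of labellings, and let $S$ be the union of the supports of the $g_i$. Put a token on each point of $S$ and apply $g_1,\dots,g_\ell$ in turn. There are $W$ token moves in total. Every token moves and ends where it started, so it moves at least twice. Hence $|S|\le W/2$.

There are $O(n^v)$ tuples with $|S|=v$, so only those with $|S|=W/2$ contribute to the limit. In that case every token moves exactly twice. Each $x\in S$ lies in at least two supports, because its token leaves and returns. It therefore lies in exactly two, because the sizes of the supports add up to $2|S|$.

Say $x$ lies in the supports of $g_i$ and $g_j$, with $i<j$. Its token moves to $y=g_i(x)$ at step $i$ and returns at step $j$, with no move in between. So $g_j(y)=x$, and $y$ lies in the same two supports. Repeating the argument with $y$ shows that the cycles of $g_i$ and $g_j$ through $x$ are mutually inverse.

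The tuple thus determines a perfect matching of the nontrivial cycles of $\sigma_1,\dots,\sigma_\ell$, in which partners have equal length and belong to different factors. Call such a matching *admissible*.

Conversely, fix an admissible matching and choose one cycle from each pair. There are $(n)_{W/2}$ ways to give the points of the chosen cycles distinct labels. Each partner of length $k$ then has $k$ labellings that make it the inverse cycle. All the resulting tuples have product $e$. Therefore
$$\lim_{n\to\infty}\mathbb E\prod_iX_{\sigma_i}=\sum_{\text{admissible matchings}}\ \prod_{\text{pairs}}(\text{cycle length}). \tag{6}$$

**Identifying the limit.** For a standard Gaussian $\xi$,
$$\mathbb E\prod_ie^{t_i\xi-t_i^2/2}=\prod_{i<j}e^{t_it_j}.$$
Comparing coefficients gives Wick's formula: $\mathbb E\prod_iH_{b_i}(\xi)$ counts the perfect matchings of a disjoint union of sets of sizes $b_i$ that have no pair inside one set. Applying this for each cycle length shows that the right side of (6) equals $\mathbb E\prod_iY_{\sigma_i}$. So all mixed moments of the $X_\sigma$ converge to those of the $Y_\sigma$.

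Let $\gamma_k$ be a $k$-cycle. The variables $Y_{\gamma_k}=\sqrt k\,\xi_k$ are independent Gaussians, so the method of moments gives
$$(X_{\gamma_2},\dots,X_{\gamma_K})\Rightarrow(Y_{\gamma_2},\dots,Y_{\gamma_K})\quad\text{for every }K.$$
For general $\sigma$ and large enough $K$, we have $Y_\sigma=Q_\sigma(Y_{\gamma_2},\dots,Y_{\gamma_K})$ for a polynomial $Q_\sigma$. Convergence of mixed moments gives
$$\mathbb E\big(X_\sigma-Q_\sigma(X_{\gamma_2},\dots,X_{\gamma_K})\big)^2\to0.$$
Joint convergence now follows from the continuous mapping theorem. ∎

Proposition 3 and (5) prove Theorem 1. ∎

## 4. The two conjectures

*Proof of Theorem 2.* Consider chains $\nu\nearrow\cdots\nearrow\lambda$ with $s$ steps.

(a) By the bound on addable boxes in Step 2, at most $\prod_{k=n-s+1}^n\sqrt{3k}=\sqrt{3^s(n)_s}$ chains start at a given $\nu\vdash n-s$. As in (4),
$$\mathbb E\,\delta_s^2\le\frac1{n!}\sum_{\nu\vdash n-s}d_\nu^2\;\#\{\lambda\vdash n:\lambda\supseteq\nu\}\le\frac{(n-s)!}{n!}\sqrt{3^s(n)_s}=\sqrt{\frac{3^s}{(n)_s}}.$$
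For fixed $s$, Markov's inequality gives $\mathbb P(\delta_s>n^{-\alpha s})=O(n^{(2\alpha-1/2)s})$.

(b) Take $s=2w+2$ and $n\ge r+s$. Iterating the block decomposition shows that $\pi^\lambda(\sigma)$ has one diagonal block $\pi^\nu(\sigma)$ for each chain ending at $\lambda$.

Given $\lambda$, choose such a chain with probability $d_\nu/d_\lambda$. This amounts to performing the random removal of Step 1 $s$ times. So $\nu$ is Plancherel distributed and $\mathbb E[\hat\chi^\nu\mid\lambda]=\hat\chi^\lambda$. Put $D=\mathbb E\big[|\hat\chi^\nu-\hat\chi^\lambda|\,\big|\,\lambda\big]$. As in (3),
$$\mathbb E D^2\le\frac z{(n-s)_w}-\frac z{(n)_w}=O(n^{-w-1}).$$

Let $t\,d_\lambda$ be the total size of the blocks contained in the first $\lfloor ud_\lambda\rfloor$ rows. Then $0\le u-t\le\delta_s$. The contribution of these blocks to $PT_u^\lambda$ differs from $t\hat\chi^\lambda$ by at most $D$. At most $(u-t)d_\lambda$ diagonal entries remain in the partial trace. Since the matrix is orthogonal, these entries and $\hat\chi^\lambda$ have absolute value at most $1$. Hence
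$$\sup_u|PT_u^\lambda-u\hat\chi^\lambda|\le D+2\delta_s.$$
By (a), $\mathbb E\,\delta_s^2=O(n^{-w-1})$, which proves the estimate. The two consequences follow from Proposition 3 and (5). ∎

Theorem 2 also strengthens the law of large numbers in [1] for the *partial sum*
$$PS^\lambda_{u,v}(\sigma)=\frac1{d_\lambda}\sum_{i\le ud_\lambda,\ j\le vd_\lambda}\pi^\lambda(\sigma)_{ij}.$$
Take $r\ge2$. For $\nu\vdash r$ and $\tau\in S_r$, put
$$f(\nu)=PS^\nu_{1,1}(\sigma),\qquad c_\tau=\sum_{\nu\vdash r}\frac{d_\nu^2}{r!}f(\nu)\hat\chi^\nu(\tau).$$

**Corollary 4.** *For $u,v\in[0,1]$ and $t=\min(u,v)$,*
$$n\big(PS^\lambda_{u,v}(\sigma)-t\,c_e\big)\Rightarrow t\binom r2c_{(12)}\sqrt2\,\xi_2 .$$

*Proof.* Row orthogonality gives $f(\nu)=\sum_{\tau\in S_r}c_\tau\hat\chi^\nu(\tau)$. On $S_r$, the representation $\pi^\lambda$ is block diagonal with blocks $\pi^\nu$, $\nu\vdash r$, of bounded size. The rectangle of summation cuts at most one block. Summing the identity over the complete blocks gives
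$$PS^\lambda_{u,v}(\sigma)=\sum_{\tau\in S_r}c_\tau\,PT^\lambda_t(\tau)+O(1/d_\lambda).$$
Also $PT_t^\lambda(e)=t+O(1/d_\lambda)$. By Theorem 2(a), $n/d_\lambda\le n\delta_5\to0$ in probability. By Theorem 2(b), $nPT_t^\lambda(\tau)$ converges jointly to $t\sqrt2\,\xi_2$ for the transpositions $\tau$, and to $0$ when $w(\tau)\ge3$. ∎

## 5. The limit shape for set partitions

The last chapter of [1], based on [3], has its own main theorem. We give a short proof of that as well.

An *arc* of a set partition $\Pi$ of $[n]$ is a pair $i<j$ of consecutive elements of one block. Let $d$ be the number of arcs and $\dim=\sum_{\text{arcs}}(j-i)$. Let $\operatorname{crs}$ be the number of pairs of arcs $(i,j),(k,l)$ with $i<k<j<l$.

Fix a prime power $q$. The supercharacter $\chi^\Pi$ of the unitriangular group $U_n(\mathbb F_q)$ has degree $(q-1)^dq^{\dim-d}$ and squared norm $(q-1)^dq^{\operatorname{crs}}$; see [9]. The *superplancherel measure* is by definition
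$$\mathbb P(\Pi)=\frac{\chi^\Pi(1)^2}{|U_n|\,\langle\chi^\Pi,\chi^\Pi\rangle}=(q-1)^d\,q^{\,2\dim-2d-\operatorname{crs}-\binom n2}. \tag{7}$$

Let $M_\Pi$ be the measure that spreads mass $1/n$ uniformly over $[\frac{i-1}n,\frac in]\times[\frac{j-1}n,\frac jn]$ for each arc $(i,j)$. Let $\Omega$ be the image of Lebesgue measure on $[0,\frac12]$ under $x\mapsto(x,1-x)$.

**Theorem 5 (De Stavola).** *Let $\Pi_n$ have law (7), on any common probability space. Almost surely, $M_{\Pi_n}\to\Omega$ weakly, $\dim(\Pi_n)/n^2\to\frac14$, and $\operatorname{crs}(\Pi_n)/n^2\to0$.*

The proof in [1, 3] solves a variational problem, proves compactness and continuity statements, and finishes with a union bound. We keep the union bound and replace the rest by a count of empty rows and columns.

*Proof.* View the pairs $i<j$ as cells of a triangular board. Each row and each column contains at most one arc. Say that the arc $(i,j)$ *covers* itself and the cells $(i,k)$ and $(k,j)$ with $i<k<j$. This makes $2(j-i)-1$ cells.

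No cell is covered more than twice, and the cells covered twice correspond bijectively to crossings. The number of uncovered cells is therefore
$$Z=\binom n2-2\dim+d+\operatorname{crs}. \tag{8}$$
So (7) reads $\mathbb P(\Pi)=(1-1/q)^dq^{-Z}\le q^{-Z}$. There are at most $n^n$ set partitions, so $\mathbb P(Z>2n\log_qn)\le n^{-n}$. By Borel–Cantelli, almost surely $Z\le2n\log_qn$ for all large $n$. We work on this event.

Let $h=\lfloor n/2\rfloor$. For $0\le a,b\le h$, let $R=R(a,b)$ be the number of arcs in the corner rectangle $i\le a$, $j>n-b$. A cell of this rectangle can be covered only by an arc that lies in the rectangle and shares its row or column. The rectangle has $a-R$ rows and $b-R$ columns without an arc, so $(a-R)(b-R)\le Z$. Thus
$$0\le\min(a,b)-R(a,b)\le\sqrt Z=o(n).$$
Dividing by $n$ gives
$$M_{\Pi_n}\big([0,x]\times[1-y,1]\big)\to\min(x,y)\qquad(0\le x,y\le\tfrac12).$$
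The limit is the corresponding distribution function of $\Omega$ on the square $[0,\frac12]\times[\frac12,1]$.

Every arc satisfies $i\le h$ or $j>n-h$, and there are at most $h$ arcs of each kind. So at most $2(h-R(h,h))\le2\sqrt Z$ arcs fail to satisfy both conditions. The mass outside the square therefore tends to $0$, and $M_{\Pi_n}\to\Omega$ weakly.

Finally,
$$\frac{\dim(\Pi_n)}{n^2}=\int(y-x)\,dM_{\Pi_n}\to\int_0^{1/2}(1-2x)\,dx=\frac14.$$
Since $d\le n$ and $Z=o(n^2)$, equation (8) gives $\operatorname{crs}(\Pi_n)=o(n^2)$. ∎

## References

1. D. De Stavola, *Asymptotic results for representations of finite groups*, doctoral thesis, Universität Zürich; arXiv:1805.04065.
2. D. De Stavola, *Partial sum of matrix entries of representations of the symmetric group and its asymptotics*, arXiv:1606.09158.
3. D. De Stavola, *A Plancherel measure associated to set partitions and its limit*, arXiv:1612.03061.
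4. J. Fulman, *Martingales and character ratios*, Trans. Amer. Math. Soc. 358 (2006); arXiv:math/0402409.
5. A. Hora, *Central limit theorem for the adjacency operators on the infinite symmetric group*, Comm. Math. Phys. 195 (1998), 405–416.
6. V. Ivanov and G. Olshanski, *Kerov's central limit theorem for the Plancherel measure on Young diagrams*, in Symmetric Functions 2001, Kluwer, 2002; arXiv:math/0304010.
7. G. James and A. Kerber, *The Representation Theory of the Symmetric Group*, Addison-Wesley, 1981.
8. S. Kerov, *Gaussian limit for the Plancherel measure of the symmetric group*, C. R. Acad. Sci. Paris Sér. I 316 (1993), 303–308.
9. N. Bergeron and N. Thiem, *A supercharacter table decomposition via power-sum symmetric functions*, Internat. J. Algebra Comput. 23 (2013).
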